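\documentclass[showpacs,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Gravitational baryogenesis along renormalization group trajectories of asymptotically safe gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing treatments of gravitational baryogenesis in asymptotically safe gravity prescribe the scale factor and assume instantaneous decoupling. We remove both assumptions and treat every renormalization group trajectory with a classical limit. Near that limit the curvature oscillates with a frequency $M$ set by the trajectory. We derive an exact identity for the frozen asymmetry, valid for any expansion history, and use it to prove that the oscillations leave an asymmetry of fixed sign when $M$ is large compared with the Hubble rate at decoupling. For the coupling $J^\mu\partial_\mu R$ and a reaction rate $\Gamma\propto T^m$, the result is $(2m^2+5m+17)/6$ times the one for dust of the same energy density in general relativity. This factor is the same for all trajectories. We bound the error and extend the result to $J^\mu\partial_\mu f(R)$. Including entropy release, the leading-order formula gives the observed asymmetry for $M$ and a cutoff of order $10^{14}$ GeV, with standard nucleosynthesis and a Hubble rate below the current tensor bound.
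\end{abstract}

\maketitle

\section{Introduction}

The light-element abundances and the cosmic microwave background both require an excess of baryons over antibaryons. In units of the entropy density $s$, it is \cite{Planck}
\begin{equation}
\eta_{\rm B}\equiv\frac{n_{\rm B}}{s}=(8.70\pm0.04)\times10^{-11}.
\label{obs}
\end{equation}
Sakharov's conditions for generating this excess include a departure from equilibrium \cite{Sakharov}, but a time-dependent background can bias baryon-violating reactions even in equilibrium \cite{CK}. In gravitational baryogenesis that background is the Ricci scalar $R$ \cite{DKKMS}. Since $R=0$ for pure radiation in general relativity, the mechanism has been studied in power-law $f(R)$ gravity \cite{LS}, in $R+R^2$ gravity \cite{Pizza,Whit}, and in scalar-tensor theories \cite{Pereira}. Its backreaction on the metric is discussed in \cite{AD,PFM}.

In asymptotically safe gravity the couplings $G_k$ and $\Lambda_k$ depend on a scale $k$ and are controlled by an ultraviolet fixed point \cite{Weinberg,Reuter}. Yang \cite{Yang} applied gravitational baryogenesis to this setting with the ansatz $a\propto t^\alpha$, $G_k\propto t^\beta$, and obtained Eq.~\eqref{obs} for $\alpha\simeq0.53$. Azhar et al.\ \cite{Azhar} considered six other prescribed scale factors, and pointed out that the power-law growth of $G_k$ must eventually stop. Neither work derives the expansion from a renormalization group (RG) trajectory. Both evaluate the equilibrium asymmetry at a single decoupling time.

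Here we start from the trajectory and analyze the field equations together with the kinetic equation. As $G_k$ settles to its classical value, $R$ oscillates. A rapidly oscillating bias is usually regarded as ineffective \cite{DK}, and its linear contribution is known to fall as a stretched exponential of the frequency \cite{Mandel}. We show that a term quadratic in the amplitude survives, and that it has a closed form independent of the trajectory. Related earlier work includes the cubic asymmetry from the decay of an oscillating phase \cite{DFRS} and charge production by the curvature during inflaton oscillations in general relativity \cite{MSX}. To our knowledge, the identity \eqref{sum} and the two theorems below are new.

Section II describes the cosmology near the classical limit. Section III derives the asymmetry for the linear and the general coupling and compares it with observation. Section IV summarizes the results and their limitations.

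\section{Asymptotically safe cosmology}

Let $G_0$ be the measured Newton constant and $M_{\rm p}=(8\pi G_0)^{-1/2}=2.435\times10^{18}$ GeV. With $\Phi=G_0/G_k$ and $W=\Phi\Lambda_k$, the RG-improved action used in \cite{Yang,Azhar} is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{M_{\rm p}^2}{2}(\Phi R-2W)+\mathcal L_m\right].
\end{equation}
The scale $k$ is a scalar field, and a trajectory determines $W$ as a function of $\Phi$. Varying $k$ gives $R=2\,dW/d\Phi$. Eliminating $k$ yields a higher-curvature theory, as is well known \cite{KR,DS,HS}. For a flat FLRW universe containing radiation, with $\rho=\pi^2g_*T^4/30$ and $T\propto1/a$, the field equations are
\begin{equation}
H^2+H\frac{\dot\Phi}{\Phi}=\frac{\rho}{3M_{\rm p}^2\Phi}+\frac{W}{3\Phi},
\qquad
3(\ddot\Phi+3H\dot\Phi)=4W-\Phi R .
\label{jordan}
\end{equation}
The solution of \cite{Yang} has $W\propto\Phi^{1+2/\beta}$ and $\beta=4\alpha-2$. It is therefore the $R^{2\alpha}$ theory of \cite{LS}, and $G_k$ never becomes constant in it.

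We say that a trajectory has a \emph{classical limit} if, for $z=G_0k^2$ near zero, the couplings are smooth functions with
\begin{equation}
\frac{G_0}{G_k}=1+\omega z+O(z^2),\qquad
\frac{G_0^2\Lambda_k}{G_k}=\nu z^2+O(z^3),\qquad \omega,\nu>0 .
\label{IR}
\end{equation}
This is the infrared form of the Einstein-Hilbert flow when the present cosmological constant is neglected \cite{Reuter}. The higher coefficients are arbitrary. It follows that
\begin{equation}
W=\frac34M^2(\Phi-1)^2+O\big((\Phi-1)^3\big),\qquad M^2=\frac{4\nu}{3\omega^2G_0},
\end{equation}
where $M$ is the mass of the scalar mode, the scalaron. An example with an ultraviolet fixed point is $G_k=G_0/(1+\omega z)$, $\Lambda_k=\nu G_kk^4$. It has $(k^2G_k,\Lambda_k/k^2)\to(1/\omega,\nu/\omega)$ and gives the Starobinsky action $R+R^2/(6M^2)$ \cite{Star}.

The solutions will cross $\Phi=1$, so we take the functions in \eqref{IR} to be continued smoothly to small negative $z$. This is the continuation to $R<0$ that is implicit in the Starobinsky action. Our results do not depend on which smooth continuation is chosen.

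Introduce the Einstein-frame variables
\begin{equation}
\Phi=e^x,\quad d\tau=e^{x/2}dt,\quad b=e^{x/2}a,\quad h=\frac{b'}{b},\quad \tilde T=e^{-x/2}T\propto\frac1b,\quad v(x)=\frac{2e^{-2x}W}{3M^2},
\end{equation}
where a prime means $d/d\tau$. Then $v(0)=0$ and $v_x=x+O(x^2)$. With $\tilde\rho=\pi^2g_*\tilde T^4/30$, Eqs.~\eqref{jordan} become
\begin{equation}
x''+3hx'+M^2v_x=0,\qquad h^2=\frac{x'^2}{4}+\frac{M^2v}{2}+\frac{\tilde\rho}{3M_{\rm p}^2}.
\end{equation}
Define an amplitude and a phase by $M\,{\rm sgn}(x)\sqrt{2v}=r\cos\psi$ and $x'=-r\sin\psi$. Differentiation gives the exact system
\begin{equation}
r'=-3hr\sin^2\psi,\qquad
\psi'=M\frac{|v_x|}{\sqrt{2v}}-3h\sin\psi\cos\psi,\qquad
h^2=\frac{r^2}{4}+\frac{\tilde\rho}{3M_{\rm p}^2},
\label{polar}
\end{equation}
and
\begin{equation}
h'=-2h^2+\frac{r^2}{8}+\frac{3r^2}{8}\cos2\psi .
\label{hp}
\end{equation}
In particular $r\le2h$ and $-3h^2\le h'\le0$. The physical Hubble rate and curvature are
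\begin{equation}
H=e^{x/2}\Big(h+\frac r2\sin\psi\Big),\qquad R=3M^2e^x(v_x+2v).
\label{HR}
\end{equation}

Throughout, we consider any solution that at some time $\tau_i$ has $x$ in the well of $v$ around zero, $r>0$, $\tilde\rho>0$, and $0<h\le\epsilon_0M$. The small number $\epsilon_0$, the constants $C$, and the constants implied by $O(\cdot)$ depend only on the shape of $v$ near zero and on the exponent $m$ of Sec.~III. Since $r$ and $h$ never increase, $x$ stays in the well, and
\begin{equation}
|x|\le Cr/M,\qquad \psi'=M+O(h),\qquad R=3Mr\cos\psi+O(r^2).
\label{small}
\end{equation}
Thus $R$ changes sign infinitely often, and no such solution has a power-law scale factor.

We need two lemmas. They are quantitative forms of the standard averaging method \cite{SVM} and of the fact that an oscillating massive scalar redshifts like dust \cite{Turner}.

\medskip\noindent\textbf{Lemma 1.} \emph{For a fixed trigonometric polynomial $\phi(\psi)$ with mean $\langle\phi\rangle$ and any $C^1$ weight $w$,}
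\begin{equation}
\left|\int_{\tau_1}^{\tau_2}w\,(\phi-\langle\phi\rangle)\,d\tau\right|
\le\frac CM\left[|w(\tau_1)|+|w(\tau_2)|+\int_{\tau_1}^{\tau_2}(|w'|+h|w|)\,d\tau\right].
\end{equation}

\noindent\emph{Proof.} Let $F$ be a periodic primitive of $\phi-\langle\phi\rangle$. By \eqref{small}, $\phi-\langle\phi\rangle=M^{-1}dF(\psi)/d\tau+O(h/M)$. Integrate the first term by parts. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.} \emph{As $\tau\to\infty$, $b\to\infty$, $h\to0$ and $G_k\to G_0$. There is a function $\bar r\propto b^{-3/2}$ such that, with $\rho_{\rm s}=\frac34M_{\rm p}^2\bar r^2$ and $\bar h^2=(\tilde\rho+\rho_{\rm s})/(3M_{\rm p}^2)$,}
\begin{equation}
r=\bar r\,[1+O(h/M)],\qquad h=\bar h\,[1+O(r/M)] .
\label{dust}
\end{equation}

\noindent\emph{Proof.} From $h'\ge-3h^2$ we get $\int^\infty h\,d\tau=\infty$, so $b\to\infty$. Equation \eqref{hp} gives $h'\le-\frac32h^2+\frac38r^2\cos2\psi$. Integrating and applying Lemma 1 with $w=r^2$,
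\begin{equation}
\frac32\int_\tau^{\tau_2}h^2d\tau\le h(\tau)+C\epsilon_0\left[h(\tau)+\int_\tau^{\tau_2}h^2d\tau\right].
\end{equation}
For small $\epsilon_0$ this implies $\int_\tau^\infty h^2d\tau\le h(\tau)$. Hence $h\to0$, and so $x\to0$.

Next, $[\ln(rb^{3/2})]'=\frac32h\cos2\psi$. By Lemma 1 with $w=h$, the change of $\ln(rb^{3/2})$ after time $\tau$ is $O(h(\tau)/M)$. So $rb^{3/2}$ has a positive limit, which defines $\bar r$ and proves the first estimate. The second follows from $h^2-\bar h^2=(r^2-\bar r^2)/4=O(r^2h/M)$. \hfill$\square$

\medskip
The barred quantities describe radiation plus dust of density $\rho_{\rm s}$ in general relativity. The baryons, however, respond to the rate $H$ in \eqref{HR}, whose oscillating part is of relative size $r/2h$ and does not become small as $M\to\infty$.

\section{Gravitational baryogenesis}

We work to first order in the interaction $M_*^{-2}J^\mu\partial_\mu f(R)$, with the sign convention of \cite{DKKMS,Yang}. It acts as a chemical potential $\mu=-\dot f/M_*^2$, and the equilibrium density is $g_{\rm b}\mu T^2/6$. The charge is understood to be one that sphalerons do not erase, such as $B-L$, with conversion factors absorbed in $g_{\rm b}$. The ratio $Y=n_{\rm B}/s$ obeys the usual relaxation equation
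\begin{equation}
\dot Y=-\Gamma\left(Y-\kappa\frac{\mu}{T}\right),\qquad \kappa=\frac{15g_{\rm b}}{4\pi^2g_*},\qquad \Gamma\propto T^m,\quad m>2 .
\label{boltz}
\end{equation}
A baryon-violating operator of dimension $d$ has $m=2d-7$. Setting
\begin{equation}
P=\exp\left(-\int_t^\infty\Gamma\,dt\right),\qquad K=\frac{\Gamma P}{T},\qquad\text{so that}\quad \dot K=[\Gamma-(m-1)H]K,
\label{K}
\end{equation}
the frozen asymmetry is
\begin{equation}
Y_\infty=P_iY_i-\frac{\kappa}{M_*^2}\int_{t_i}^\infty K\dot f\,dt ,
\label{Yint}
\end{equation}
where the subscript $i$ denotes the initial time.

We define the decoupling temperature $T_{\rm D}$ as the value of $\tilde T$ at which $\tilde\Gamma\equiv\Gamma(\tilde T)$ equals $\bar h$. Let $H_{\rm D}$ be this common value, and let $\Omega=\rho_{\rm s}/(3M_{\rm p}^2H_{\rm D}^2)\in(0,1)$ be the scalaron energy fraction at that point. With $y=\tilde T/T_{\rm D}$,
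\begin{equation}
\tilde\Gamma=H_{\rm D}y^m,\qquad \bar r=2\sqrt\Omega\,H_{\rm D}y^{3/2},\qquad \bar h=H_{\rm D}\sqrt{(1-\Omega)y^4+\Omega y^3}.
\end{equation}
The smooth optical depth and the efficiency integral are
\begin{equation}
u(y)=\int_0^y\frac{\tilde\Gamma}{\bar h}\frac{dy}{y},\qquad I_m(\Omega)=\int_0^\infty y^{m+1}e^{-u(y)}dy .
\end{equation}
In the two limits, with $\Gamma_{\rm E}$ the Euler gamma function,
\begin{equation}
I_m=(m-p)^{\frac{2+p}{m-p}}\,\Gamma_{\rm E}\!\left(\frac{m+2}{m-p}\right),\qquad p=2\ \ (\Omega=0),\qquad p=\tfrac32\ \ (\Omega=1).
\end{equation}
For other $\Omega$, the ratio $\bar h/H_{\rm D}$ lies between $y^2$ and $y^{3/2}$. With $\Delta=1/[(m-2)(2m-3)]$, this gives
\begin{equation}
\frac{y^{m-2}}{m-2}-\Delta\le u\le\frac{y^{m-3/2}}{m-3/2}+\Delta,
\qquad e^{-\Delta}I_m(1)\le I_m(\Omega)\le e^{\Delta}I_m(0).
\label{ubound}
\end{equation}

\subsection{Coupling to the Ricci scalar}

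Take $f=R$. Direct averaging of \eqref{Yint} is delicate, because $\dot R$ has amplitude of order $M^2r$ while the part that survives is of order $hr^2$. An exact identity removes this cancellation. Define
\begin{equation}
Q(H,\Gamma)=-6H\Gamma^2+3(5m+1)H^2\Gamma-3(m-1)(m+3)H^3 .
\end{equation}
Then, for any flat FLRW expansion history with $T\propto1/a$,
\begin{equation}
-K\dot R=KQ(H,\Gamma)+\frac{d}{dt}\Big\{K\big[6H\Gamma-3(m-1)H^2-R\big]\Big\}.
\label{sum}
\end{equation}
To verify it, use \eqref{K}, $\dot\Gamma=-mH\Gamma$ and $R=6\dot H+12H^2$. In the total derivative the terms in $\dot H$ cancel, leaving
\begin{equation}
-K\dot R+K\Big\{[\Gamma-(m-1)H][6H\Gamma-3(m+3)H^2]-6mH^2\Gamma\Big\}=-K\dot R-KQ .
\end{equation}
Apart from boundary terms, the asymmetry is therefore $\kappa M_*^{-2}\int KQ\,dt$, which contains no derivative of $H$. No gravitational field equation was used, so the identity also applies to the histories in \cite{Yang,Azhar}.

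\medskip\noindent\textbf{Theorem 1.} \emph{Consider any trajectory with a classical limit, and any solution as in Sec.~II with $y_i\ge1$. For $f=R$, one has $P_i\le e^{-u_i/2}$ and}
\begin{equation}
Y_\infty=P_iY_i+\frac{3\kappa\,\Omega H_{\rm D}^3}{M_*^2T_{\rm D}}\,I_m(\Omega)\,\big(A_m+\mathcal R\big),\qquad
A_m=\frac{2m^2+5m+17}{2},
\label{main}
\end{equation}
\emph{where}
\begin{equation}
|\mathcal R|\le C\left[\frac{H_{\rm D}}{\sqrt\Omega\,M}+\frac{M}{\Omega H_{\rm D}}\,e^{-u_i/3}\right].
\label{rem}
\end{equation}

The first error term is small when the oscillations are fast at decoupling. The second is negligible once the initial optical depth $u_i$ exceeds a few times $\ln[M/(\Omega H_{\rm D})]$.

\medskip\noindent\emph{Proof.} (i) \emph{Optical depth.} We have $-\ln P=\int_\tau^\infty e^{(m-1)x/2}\tilde\Gamma\,d\tau$ and $d\tau=-dy/(yh)$. Since $r$ never increases, Eqs.~\eqref{small} and \eqref{dust} give $-\ln P=u[1+O(r/M)]$. For small $\epsilon_0$,
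\begin{equation}
P\le e^{-u/2},\qquad |P-e^{-u}|\le C\frac rM\,u\,e^{-u/2}.
\label{P}
\end{equation}

(ii) \emph{Error scales.} Put $\lambda=\bar h+\tilde\Gamma$ and define
\begin{equation}
\mathcal E=\int_0^\infty\frac{\tilde\Gamma}{\tilde T}(1+u)e^{-u/2}\,\frac{\bar r\lambda^3}{M}\frac{dy}{y\bar h},
\qquad
\mathcal B=\frac{MH_{\rm D}^2}{T_{\rm D}}e^{-u_i/3}.
\end{equation}
Since $\lambda^3/\bar h\le8H_{\rm D}^2(y^3+y^{3m})$, Eq.~\eqref{ubound} gives, uniformly in $\Omega$,
\begin{equation}
\mathcal E\le C\sqrt\Omega\,H_{\rm D}^4/(MT_{\rm D}).
\label{Ebound}
\end{equation}
All boundary terms below vanish at $\tau=\infty$. At $\tau_i$ each is at most $CMH_{\rm D}^2T_{\rm D}^{-1}e^{-u_i/2}$ times a power of $y_i$, because $|R|\le CMr$ and $H_{\rm D}\le M$. By \eqref{ubound}, they are $O(\mathcal B)$.

(iii) \emph{Averaging.} Let $\tilde K=\tilde\Gamma P/\tilde T$. Insert \eqref{HR} into the integral of \eqref{sum}. The powers of $e^x$ that relate the two frames are $1+O(r/M)$, so
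\begin{equation}
-\int K\dot R\,dt=\int\tilde K\,Q\Big(h+\frac r2\sin\psi,\tilde\Gamma\Big)d\tau+O(\mathcal E+\mathcal B).
\end{equation}
Each term that depends on $\psi$ is a power of $\sin\psi$ times a weight $w$. This weight is $\tilde K$ times a cubic monomial in $h,r,\tilde\Gamma$ with at least one factor of $r$. It obeys $|w|\le C\tilde Kr\lambda^2$ and, by \eqref{polar} and \eqref{hp}, $|w'|\le C\lambda|w|$. Lemma 1 therefore allows us to replace $Q$ by its phase average, with error $O(\mathcal E+\mathcal B)$.

The first three moments of $h+\frac r2\sin\psi$ are $h$, $h^2+\frac18r^2$ and $h^3+\frac38hr^2$. Hence
\begin{equation}
\langle Q\rangle=Q(h,\tilde\Gamma)+\frac38r^2\big[(5m+1)\tilde\Gamma-3(m-1)(m+3)h\big].
\label{Qav}
\end{equation}
Now replace $h,r,P$ by $\bar h,\bar r,e^{-u}$, and $d\tau$ by $d\bar\tau=-dy/(y\bar h)$. By \eqref{dust} and \eqref{P}, this costs $O(\mathcal E)$. Extending the range of integration to $y=\infty$ costs $O(\mathcal B)$.

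(iv) \emph{Evaluation.} Let $\bar K=\tilde\Gamma e^{-u}/\tilde T$ and
\begin{equation}
\mathcal J=\int\bar K\bar h\bar r^2d\bar\tau=\frac{4\Omega H_{\rm D}^3}{T_{\rm D}}I_m(\Omega).
\end{equation}
Integrating $d(\bar K\bar r^2)/d\bar\tau=\bar K\bar r^2[\tilde\Gamma-(m+2)\bar h]$ gives
\begin{equation}
\int\bar K\bar r^2\tilde\Gamma\,d\bar\tau=(m+2)\mathcal J .
\label{mom}
\end{equation}
The barred universe has curvature $\bar R=\rho_{\rm s}/M_{\rm p}^2=\frac34\bar r^2$. Applying \eqref{sum} to that universe,
\begin{equation}
\int\bar KQ(\bar h,\tilde\Gamma)\,d\bar\tau=-\int\bar K\frac{d\bar R}{d\bar\tau}\,d\bar\tau=\frac94\mathcal J .
\label{smooth}
\end{equation}
The integral of \eqref{Qav} is thus
\begin{equation}
\frac38\big[6+(5m+1)(m+2)-3(m-1)(m+3)\big]\mathcal J=\frac34A_m\mathcal J .
\end{equation}
Substituting in \eqref{Yint} gives \eqref{main}. The bound \eqref{rem} follows from \eqref{Ebound} and the lower bound on $I_m$ in \eqref{ubound}. \hfill$\square$

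\medskip
The leading term contains neither $M$, nor the higher coefficients in \eqref{IR}, nor the phase of the oscillation. It also differs from the two obvious approximations.

First, the instantaneous formula of \cite{Yang,Azhar} would give $6\kappa\sqrt\Omega M^2H_{\rm D}\sin\psi/(M_*^2T_{\rm D})$ on these solutions. This has no definite sign, and its amplitude is too large by the factor $2M^2/(A_mI_m\sqrt\Omega H_{\rm D}^2)$.

Second, treating the scalaron as dust keeps only \eqref{smooth}, which amounts to replacing $A_m$ by $3$. The remaining, larger part of $A_m$ comes from the variance of $H$. Table~\ref{t1} lists the coefficients.

\begin{table}[h]
\centering
\renewcommand\arraystretch{1.4}
\setlength{\tabcolsep}{3mm}
\begin{tabular}{c|c|c|c|c}
\hline
$m$ & $A_m$ & ratio to dust, $A_m/3$ & $I_m(0)$ & $I_m(1)$\\
\hline
3 & 25 & 8.33 & 24 & 7.16\\
5 & 46 & 15.3 & 5.15 & 3.5\\
7 & 75 & 25 & 3.38 & 2.66\\
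\hline
\end{tabular}
\caption{Coefficients in Eq.~\eqref{main} for baryon-violating operators of dimension 5, 6 and 7.}
\label{t1}
\end{table}

To compare with Eq.~\eqref{obs}, we must include the later decay of the scalaron. After freeze-out $n_{\rm B}/\rho_{\rm s}$ is constant, and the leading term of \eqref{main} gives
\begin{equation}
\frac{n_{\rm B}}{\rho_{\rm s}}=\frac{g_{\rm b}}{6}A_mI_m(\Omega)\frac{T_{\rm D}^2H_{\rm D}}{M_*^2M_{\rm p}^2},
\qquad
H_{\rm D}=\sqrt{\frac{\pi^2g_*}{90(1-\Omega)}}\,\frac{T_{\rm D}^2}{M_{\rm p}} .
\end{equation}
The scalaron decays into a minimally coupled Higgs doublet at the rate $\Gamma_{\rm s}=M^3/(48\pi M_{\rm p}^2)$ \cite{GP}. If it dominates the energy before decaying, the final entropy satisfies $\rho_{\rm s}/s=\frac34T_{\rm R}$, with both densities referred to the same comoving volume. Here $T_{\rm R}\simeq0.51\sqrt{\Gamma_{\rm s}M_{\rm p}}$ for $g_*=106.75$ \cite{ST}, and domination requires $\Omega\gg T_{\rm R}/T_{\rm D}$. Therefore
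\begin{equation}
\eta_{\rm B}\simeq\frac{g_{\rm b}}{8}A_mI_m(\Omega)\,\frac{T_{\rm R}T_{\rm D}^2H_{\rm D}}{M_*^2M_{\rm p}^2}.
\label{eta}
\end{equation}
For $\Omega\ll1$ within this range, the initial amplitude drops out as well. The trajectory then enters only through $T_{\rm R}\propto M^{3/2}$. With $m=7$ and $g_{\rm b}=1$,
\begin{equation}
\eta_{\rm B}\simeq1.0\times10^{-10}
\left(\frac{M}{3\times10^{14}\,{\rm GeV}}\right)^{3/2}
\left(\frac{T_{\rm D}}{10^{15}\,{\rm GeV}}\right)^{4}
\left(\frac{10^{14}\,{\rm GeV}}{M_*}\right)^{2}.
\label{num}
\end{equation}
Table~\ref{t2} gives parameters for which this expression equals the observed value.

\begin{table}[h]
\centering
\renewcommand\arraystretch{1.4}
\setlength{\tabcolsep}{2mm}
\begin{tabular}{c|c|c|c|c|c}
\hline
$T_{\rm D}$ & $M$ & $H_{\rm D}/M$ & $T_{\rm R}$ & $M_*$ for $f=R$ & $M_*$ for $f=R^2/M_*^2$\\
\hline
$7.0\times10^{14}$ & $2\times10^{14}$ & $3.4\times10^{-3}$ & $7.5\times10^{10}$ & $3.9\times10^{13}$ & $6.2\times10^{13}$\\
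$1.0\times10^{15}$ & $3\times10^{14}$ & $4.7\times10^{-3}$ & $1.4\times10^{11}$ & $1.1\times10^{14}$ & $1.3\times10^{14}$\\
$1.5\times10^{15}$ & $5\times10^{14}$ & $6.3\times10^{-3}$ & $3.0\times10^{11}$ & $3.6\times10^{14}$ & $3.0\times10^{14}$\\
\hline
\end{tabular}
\caption{Parameters giving $\eta_{\rm B}=8.7\times10^{-11}$ at leading order, for $m=7$, $g_{\rm b}=1$ and $10^{-2}\lesssim\Omega\ll1$. Masses and temperatures are in GeV. The last column uses Eq.~\eqref{num2}.}
\label{t2}
\end{table}

In these examples the scalaron decays long before nucleosynthesis, which then proceeds with $G_k=G_0$. A tensor-to-scalar ratio below $0.036$ \cite{BK} requires a post-inflationary Hubble rate below $4.7\times10^{13}$ GeV. Starting at $y_i=3$ respects this bound in every row and gives $u_i\simeq49$.

At the peak of the integrand of $I_7$, $y=8^{1/5}$, one has $\Gamma/M\le0.12$ and $M/T\simeq0.2$. We have not evaluated the constant $C$ in \eqref{rem}, so the table entries are leading-order values without a numerical error bar.

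The required cutoff is close to $M$, the scale that already suppresses the $R^2$ term in the action. Although $M_*<T_{\rm D}$, at the order considered the interaction is a derivative coupling of the canonical scalaron $\sqrt{3/2}\,M_{\rm p}x$. Its suppression scale is $M_*^2M_{\rm p}/(\sqrt6M^2)$, which exceeds $3\times10^{16}$ GeV in every row. The power dissipated by the reactions, $\Gamma g_{\rm b}T^2\langle\mu^2\rangle/6$, is a fraction $g_{\rm b}M^4T^2/(M_*^4M_{\rm p}^2)<2\times10^{-4}$ of $\Gamma\rho_{\rm s}$ at the peak. The resulting damping of the scalaron is therefore small.

By contrast, the choice $M_*=M_{\rm p}$ of \cite{Yang,Azhar} fails in this regime. The tensor bound implies $T_{\rm D}\le5.8\times10^{15}$ GeV, and the local equation \eqref{boltz} requires $M\lesssim T_{\rm D}$, so $T_{\rm R}\lesssim1.2\times10^{13}$ GeV. Equations \eqref{eta} and \eqref{ubound} then give $\eta_{\rm B}\lesssim6\times10^{-14}g_{\rm b}$ for $m=3,5,7$.

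\subsection{Coupling to a general function of the Ricci scalar}

Now let $f$ be a $C^1$ function satisfying
\begin{equation}
\big|f(R)-f(0)-f_1R-\tfrac12f_2R^2\big|\le f_3|R|^3\qquad\text{for }|R|\le M^2 .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Under the hypotheses of Theorem 1, Eq.~\eqref{main} holds with}
\begin{equation}
A_m\ \longrightarrow\ f_1A_m+9M^2f_2 ,
\label{gen}
\end{equation}
\emph{and with the right side of \eqref{rem} multiplied by $\mathcal F=|f_1|+M^2|f_2|+M^4f_3$.}

\medskip\noindent\emph{Proof.} The term $f_1R$ is covered by Theorem 1. For the remainder $q=f-f(0)-f_1R$, Eq.~\eqref{K} gives
\begin{equation}
-\int K\dot q\,dt=K_iq_i+\int qK[\Gamma-(m-1)H]\,dt .
\end{equation}
By \eqref{small}, $|R|\le M^2$ for small $\epsilon_0$, and
\begin{equation}
q=\frac92f_2M^2r^2\cos^2\psi+O(\mathcal Fr^3/M).
\end{equation}
The boundary term is $O(\mathcal F\mathcal B)$, and the last term contributes $O(\mathcal F\mathcal E)$. The weights multiplying $\cos^2\psi$ and $\cos^2\psi\sin\psi$ have the form used in step (iii), times $M^2f_2$. The means of these two functions are $\frac12$ and $0$. Repeating that step and using \eqref{mom}, we obtain
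\begin{equation}
\frac94f_2M^2\int\bar K\bar r^2[\tilde\Gamma-(m-1)\bar h]\,d\bar\tau=\frac34\,(9M^2f_2)\,\mathcal J ,
\end{equation}
with error $O(\mathcal F(\mathcal E+\mathcal B))$. \hfill$\square$

\medskip
Only the first two Taylor coefficients of the coupling matter at leading order. For the choice $f=R^2/M_*^2$ of \cite{Yang}, the coefficient \eqref{gen} is $18M^2/M_*^2$. On a smooth background this coupling gives an asymmetry of order $H_{\rm D}^5/(M_*^4T_{\rm D})$. Here it gives one of order $\Omega M^2H_{\rm D}^3/(M_*^4T_{\rm D})$, because the mean of $R^2$ is much larger than the square of the mean of $R$. With the same inputs as in \eqref{num},
\begin{equation}
\eta_{\rm B}\simeq2.2\times10^{-10}
\left(\frac{M}{3\times10^{14}\,{\rm GeV}}\right)^{7/2}
\left(\frac{T_{\rm D}}{10^{15}\,{\rm GeV}}\right)^{4}
\left(\frac{10^{14}\,{\rm GeV}}{M_*}\right)^{4}.
\label{num2}
\end{equation}
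The last column of Table~\ref{t2} shows that the two couplings need similar cutoffs.

\section{Conclusions and discussions}

We have computed gravitational baryogenesis in asymptotically safe gravity without prescribing the scale factor or assuming instantaneous decoupling. The identity \eqref{sum} expresses the frozen asymmetry through $H$ and $\Gamma$ alone, for any expansion history. For every RG trajectory with a classical limit, it leads to the formula \eqref{main}, with error bound \eqref{rem} and extension \eqref{gen}. The fitted exponents of \cite{Yang} are replaced by a coefficient common to all such trajectories, and the resulting cosmologies return to general relativity before nucleosynthesis. At leading order the observed asymmetry is obtained for $T_{\rm D}\sim10^{15}$ GeV and $M_*\sim M\sim10^{14}$ GeV.

The theorems concern the action-improved theory with the single-rate equation \eqref{boltz}, to first order in the coupling. They neglect the plasma trace anomaly and assume that kinetic equilibrium is maintained during an oscillation. Decoupling at $H_{\rm D}\gtrsim M$ is covered by \eqref{sum} but not by the closed formula.

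The examples also require an initially excited scalaron, no later washout of the charge, and $\nu/\omega^2\sim10^{-10}$--$10^{-9}$. The pure Einstein-Hilbert flow gives a scalaron mass near the Planck scale \cite{HS}, and such a scalaron would decay before decoupling. Whether gravity-matter flows provide the lighter scalaron needed here, and what value of $M_*$ they predict, remain open.

\end{document}
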